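\documentclass[11pt]{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\ch}{ch}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\Av}{\mathsf{E}}

\begin{document}

\title[Decidability in twisted Brill--Noether theory]{Twisted Brill--Noether theory is decidable \\ only on curves of genus at most one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fix a smooth complex projective variety $X$ of positive dimension. Given a sheaf $F$, a class $v$ and an integer $k$, we ask whether for some $n$ there is a semistable sheaf $E$ of class $nv$ with $\hom(F,E)\geq nk$. We prove that an algorithm for this question exists if and only if $X$ is a curve of genus at most one. On blow-ups of the plane the question is undecidable already for $F=\cO$. The main step is an inequality for semistable configurations of subspaces, obtained by an argument of property (T) type, which excludes degenerate solutions.
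\end{abstract}

\maketitle

\section{Introduction}

This paper is about the existence problem of non-abelian Brill--Noether theory. Let $(X,H)$ be a smooth polarised complex projective variety. Take a torsion-free sheaf $F$, a numerical class $v$ of positive rank and an integer $k$. The \emph{twisted Brill--Noether locus} $\mathcal{BN}(F,v,k)$ consists of the Gieseker semistable sheaves $E$ of class $v$ with $\hom(F,E)\geq k$. We call $(F,v,k)$ \emph{realisable} if
\[
\mathcal{BN}(F,nv,nk)\neq\emptyset\qquad\text{for some } n\geq 1 .
\]
On a curve this asks whether a given rational point lies in the Brill--Noether map of $F$. Our main result determines the varieties on which the question can be answered.

\begin{Thm}\label{main.1}
Suppose $\dim X\geq 1$. There is an algorithm deciding which triples $(F,v,k)$ on $X$ are realisable if and only if $X$ is a curve of genus $0$ or $1$. On every other variety the problem is undecidable even for one fixed class $v$.
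\end{Thm}

To speak of algorithms, we fix a copy $\Omega\subset\C$ of the computable field $\overline{\mathbb{Q}(t_1,t_2,\dots)}$ over which $(X,H)$ is defined, and give $F$ by a presentation over $\Omega$. The variety is not part of the input. Thus the theorem applies to the general curve of any genus $g\geq2$, to every K3 surface, and to every smooth ample curve on a K3 surface.

If the variety is allowed to vary among rational surfaces, no twist is needed.

\begin{Thm}\label{main.2}
There is no algorithm for the following problem. The input is the blow-up $S$ of $\mathbb{P}^2$ at finitely many $\Qb$-points, an ample class $H$ with $K_S\cdot H<0$, a Chern character $v$ and an integer $k$. The question is whether, for some $n\geq1$, there is a $\mu_H$-semistable vector bundle $E$ on $S$ with $\ch(E)=nv$ and $h^0(E)\geq nk$.
\end{Thm}

Both theorems come from a statement in linear algebra. The terms are defined in Section \ref{section.2}.

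\begin{Thm}\label{main.3}
There are integers $d<N$ with the following property. No algorithm decides, given a configuration $M$ of $N$ subspaces over $\Qb$ and an integer $c$, whether some non-zero semistable configuration $U$ of slope $d$ satisfies $\hom(M,U)\geq c\dim U$.
\end{Thm}

\begin{Cor}\label{cor.bound}
In Theorem \ref{main.2}, and in the undecidable cases of Theorem \ref{main.1}, the least $n$ which works is not bounded by any computable function of the input.
\end{Cor}

These results have two limitations. The sheaves $F$ that we construct are not semistable, and we prove nothing about the case $F=\cO_C$ on a curve. Also, the results concern whether a ratio $\hom(F,E)/\rk E$ is attained. We do not show that the supremum of these ratios is uncomputable.

\subsection{Previous work}
Mukai \cite{Mu} found K3 surfaces and Fano threefolds among the Brill--Noether loci of curves. His description of the threefolds of genus $9$ uses a twisted locus. Feyzbakhsh \cite{Fe} carried out Mukai's program for K3 surfaces by wall-crossing. Her method bounds the number of sections by the length of a Harder--Narasimhan polygon and identifies the bundles which attain the bound. It leads to bounds in all ranks \cite{FL}. In the other direction, the largest number of sections per unit rank governs stability conditions for coherent systems \cite{FN}. The problem of drawing the Brill--Noether map is discussed in \cite{BGN,Ne}. See \cite{HHN} for twisted loci and \cite{CHN} for surfaces. Theorem \ref{main.1} shows that neither wall-crossing nor any other finite procedure can treat an arbitrary $F$ in place of the structure sheaf, even on the curves and surfaces of \cite{Fe}.

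The closest earlier result is that of K\"uhne and Yashfe \cite{KY}, who proved that it is undecidable whether a matroid is represented by a subspace arrangement. Like them, we encode a word problem for finite groups by subspaces. Their problem imposes open conditions, namely that certain subspaces are independent. A Brill--Noether locus is closed in a projective moduli space, so we cannot impose such conditions. Doing without them is the main new point here.

We borrow three further ideas. The angle between two subgroups of a Heisenberg group, and its use for Steinberg groups, come from the work of Dymara--Januszkiewicz \cite{DJ} and Ershov--Jaikin-Zapirain \cite{EJ} on property (T). Excluding the trivial representation by a relation $z=-1$ follows Slofstra \cite{Slf}. The balancing argument in Lemma \ref{gap} is modelled on \cite{BLY}.

\subsection{The strategy of the proof}
An operator of order $p$ is the same as a decomposition of a vector space into $p$ subspaces. A relation between such operators says that a certain linear system has many solutions. The difficulty is that in a semistable configuration the subspaces need not form decompositions, and degenerate configurations may have even more solutions.

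We show that this cannot happen if the operators pairwise satisfy the Heisenberg relations and $p$ is large. Proposition \ref{heisenberg} bounds the number of solutions, with a loss proportional to the degeneracy. Steinberg groups over arbitrary finitely presented $\Fp$-algebras have generators of this kind, and this gives Theorem \ref{main.3}.

We then turn configurations into sheaves by elementary modifications. Finally we prove that every semistable sheaf with enough homomorphisms from a suitable $F$ gives back a configuration.

\subsection*{Plan of the paper}
Section \ref{section.2} reviews configurations of subspaces. Section \ref{section.3} contains the upper bound and the reduction from group theory. Section \ref{section.4} treats curves, and Section \ref{section.5} treats higher dimensions. The proofs are completed in Section \ref{section.6}.

\section{Semistable configurations of subspaces}\label{section.2}

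Fix integers $N\geq d\geq1$. A \emph{configuration} $U=(V;U_1,\dots,U_N)$ is a finite-dimensional complex vector space $V$ with $N$ subspaces. We put $\dim U=\dim V$. The \emph{slope} of $U$ is $\sum_s\dim U_s/\dim V$. We call $U$ \emph{$d$-bounded} if
\begin{equation}\label{bounded}
\sum_s\dim(U_s\cap T)\leq d\dim T\qquad\text{for all subspaces } T\subset V .
\end{equation}
It is \emph{semistable of slope $d$} if moreover equality holds for $T=V$. For a configuration $M=(M_0;M_1,\dots,M_N)$, let $\Hom(M,U)$ be the space of linear maps $M_0\to V$ sending each $M_s$ into $U_s$.

By a \emph{system} we mean finitely many unknown vectors $u_j$, subject to conditions
\begin{equation}\label{system}
u_j\in U_{s(j)},\qquad \sum_j c_{ij}u_j=0\quad\text{for all } i,
\end{equation}
where the indices $s(j)$ and the scalars $c_{ij}$ do not depend on $U$. Let $M_0$ be the space with generators $e_j$ and relations $\sum_jc_{ij}e_j=0$. Let $M_s$ be the span of the $e_j$ with $s(j)=s$. Then the space of solutions of \eqref{system} is $\Hom(M,U)$.

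We call $U$ \emph{balanced} if $V$ has a Hermitian metric for which the orthogonal projections $P_s$ onto the $U_s$ satisfy $\sum_sP_s=d\cdot 1$. By the Kempf--Ness theorem, every direct sum of stable configurations of slope $d$ is balanced; see \cite{Kl}.

\begin{Lem}\label{balanced}
Let $U\neq0$ be $d$-bounded. There is a balanced configuration $U'$ of the same dimension such that $\hom(M,U')\geq\hom(M,U)$ for all $M$.
\end{Lem}

\begin{proof}
Suppose the slope of $U$ is less than $d$. The left side of \eqref{bounded} is supermodular in $T$, so there is a largest subspace $T_0\neq V$ giving equality. If $U_s+T_0=V$ for all $s$, then
\[
\sum_s\dim U_s=d\dim T_0+N\dim(V/T_0)\geq d\dim V,
\]
which is false. So we can add to some $U_s$ a vector outside $U_s+T_0$. The left side of \eqref{bounded} is unchanged for $T\subset T_0$, and grows by at most one for other $T$. Hence the new configuration is $d$-bounded. Repeating this, we may assume $U$ is semistable of slope $d$.

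The direct sum $U'$ of the Jordan--H\"older factors of $U$ lies in the closure of the $GL(V)$-orbit of $U$ in a product of Grassmannians. The claim follows because $\hom(M,-)$ is upper semicontinuous.
\end{proof}

\section{An upper bound for the number of solutions}\label{section.3}

In this section $p\geq 2^{14}d^{14}$ is a prime and $N=dp$. We index the subspaces by pairs $(i,\zeta)$ with $1\leq i\leq d$ and $\zeta^p=1$. For a configuration $U$, form the external direct sums
\[
\widehat U_i=\bigoplus_\zeta U_{i,\zeta}.
\]
Let $a_i$ act on $\widehat U_i$ by $\zeta$ on $U_{i,\zeta}$, and let $t_i\colon\widehat U_i\to V$ be the sum map. We call $U$ \emph{non-degenerate} if all the $t_i$ are bijective. In this case the $U_{i,\zeta}$ are the eigenspaces of the operators $\alpha_i=t_ia_it_i^{-1}$. A non-degenerate configuration is semistable of slope $d$.

\subsection{The Heisenberg relations}
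Let $\cH$ be the Heisenberg group of order $p^3$. It is generated by elements $x,y$ of order $p$ whose commutator is central. For $i<j$, let $Y_{ij}$ be the space of functions $f\colon\cH\to V$ with the following property: for each $h\in\cH$ there are $u\in\widehat U_i$ and $u'\in\widehat U_j$ such that
\begin{equation}\label{def.Y}
f(x^lh)=t_i(a_i^lu)\quad\text{and}\quad f(y^lh)=t_j(a_j^lu')\qquad\text{for all } l .
\end{equation}
By Fourier inversion, $u$ and $u'$ are determined by $f$ and $h$. Hence $Y_{ij}$ is the space of solutions of a system. If $U$ is non-degenerate and $x\mapsto\alpha_i$, $y\mapsto\alpha_j$ defines a representation of $\cH$, then $f\mapsto f(1)$ is an isomorphism $Y_{ij}\cong V$.

Now let $U$ be balanced of dimension $n$. Give $\widehat U_i$ the metric of an orthogonal direct sum. We write $\|\cdot\|$ for the Hilbert--Schmidt norm, and put
\[
\nu_i=\|t_i^*t_i-1\|^2,\qquad \nu=\sum_i\nu_i .
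\]
Then $\dim\ker t_i\leq\nu_i$. Since $\sum_i\dim\widehat U_i=dn$, the configuration is non-degenerate if $\nu=0$.

\begin{Prop}\label{heisenberg}
For a balanced configuration of dimension $n$ we have
\[
\sum_{i<j}\dim Y_{ij}\leq\binom d2 n-\frac{\nu}{4}.
\]
\end{Prop}

\begin{proof}
Put $S_i=t_it_i^*=\sum_\zeta P_{i,\zeta}$. Then $\sum_iS_i=d$, so $t_i^*t_i\leq d$. We have $\nu_i=\tr S_i^2-\dim\widehat U_i$, and therefore $\nu=\sum_i\tr S_i^2-dn$. Squaring the identity $\sum_iS_i=d$ gives
\begin{equation}\label{square}
\sum_{i<j}\tr(S_iS_j)=\binom d2n-\frac\nu2 .
\end{equation}

Fix $i<j$, and write $Y=Y_{ij}$ and $m=\dim Y$. Give $Y$ the norm $|f|^2=p^{-3}\sum_h|f(h)|^2$. The group $\cH$ acts unitarily on $Y$ by right translations $R_h$. For $T\in\End(Y)$, let $\Av_xT$, $\Av_yT$ and $\Av T$ be the averages of $R_h^*TR_h$ over $\langle x\rangle$, $\langle y\rangle$ and $\cH$. These are orthogonal projections of $\End(Y)$, and they preserve the order on Hermitian operators. Moreover,
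\begin{equation}\label{angle}
\|\Av_x\Av_yT-\Av T\|\leq p^{-1/2}\|T\| .
\end{equation}
Indeed, this can be checked on irreducible representations of $\cH$. On a character the left side is zero. In a $p$-dimensional representation, each of $x$ and $y$ fixes exactly one line, and the cosine of the angle between these lines is $p^{-1/2}$.

Let $e\colon Y\to V$ be evaluation at $1$, and put $\omega=e^*e$. The definition of the norm says that $\Av\omega=1$. Let $r_i\colon Y\to\widehat U_i$ and $r_j\colon Y\to\widehat U_j$ send $f$ to the vectors $u$ and $u'$ of \eqref{def.Y} for $h=1$. By \eqref{def.Y} and Parseval's identity,
\begin{equation}\label{parseval}
e=t_ir_i=t_jr_j,\qquad r_i^*r_i=\Av_x\omega,\qquad r_j^*r_j=\Av_y\omega .
\end{equation}

We first bound $r_i$ and $r_j$ independently of $p$. By \eqref{parseval} we have $\omega\leq d\,\Av_x\omega$ and $\omega\leq d\,\Av_y\omega$. Hence
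\[
\Av_x\omega\leq d^3\,\Av_x\Av_y\Av_x\Av_y\,\omega .
\]
Consider a random product $y^{l_1}x^{l_2}y^{l_3}x^{l_4}$ with uniform independent exponents. It is determined by, and determines, the three independent residues $l_1+l_3$, $l_2+l_4$ and $l_2l_3$. So it takes each value with probability at most $2p^{-3}$. Therefore
\[
\Av_x\omega\leq 2d^3\,\Av\omega=2d^3,
\]
and in the same way $\Av_y\omega\leq2d^3$.

Since $\omega-\Av_x\omega=r_i^*(t_i^*t_i-1)r_i$, it follows that $\|\omega-\Av_x\omega\|\leq2d^3\sqrt{\nu_i}$. Similarly $\|\omega-\Av_y\omega\|\leq2d^3\sqrt{\nu_j}$. Put $\omega_0=\omega-1$. Then $\Av\omega_0=0$ and
\[
\omega_0=(\omega-\Av_x\omega)+\Av_x(\omega-\Av_y\omega)+\Av_x\Av_y\omega_0 .
\]
The last term has norm at most $\|\omega_0\|/2$ by \eqref{angle}. Hence $\|\omega_0\|^2\leq32d^6(\nu_i+\nu_j)$. Using \eqref{angle} again, we get
\begin{equation}\label{product}
\tr(\Av_x\omega\cdot\Av_y\omega)=m+\langle\omega_0,\Av_x\Av_y\omega_0\rangle\leq m+32d^6p^{-1/2}(\nu_i+\nu_j).
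\end{equation}

On the other hand, \eqref{parseval} and the Cauchy--Schwarz inequality give
\[
2m=2\tr(t_i^*t_j\cdot r_jr_i^*)\leq\|t_i^*t_j\|^2+\|r_jr_i^*\|^2=\tr(S_iS_j)+\tr(\Av_x\omega\cdot\Av_y\omega).
\]
With \eqref{product}, this yields
\[
\dim Y_{ij}\leq\tr(S_iS_j)+32d^6p^{-1/2}(\nu_i+\nu_j).
\]
Now sum over $i<j$, and use \eqref{square} together with $32d^7p^{-1/2}\leq1/4$.
\end{proof}

\subsection{Arbitrary relations}
Let $\Gamma$ be a group with a finite presentation on generators $\gamma_1,\dots,\gamma_d$. We call the presentation \emph{admissible} if, for all $i<j$, the assignment $x\mapsto\gamma_i$, $y\mapsto\gamma_j$ defines a homomorphism $\cH\to\Gamma$. Here $d\geq2$, so $\gamma_i^p=1$ for all $i$.

\begin{Prop}\label{words}
From an admissible presentation of $\Gamma$ and a word $z$, one can compute a system over $\Qb$ and an integer $c>0$ with the following properties. Let $M$ be the configuration of the system.
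\begin{itemize}
\item[(a)] If $\Gamma$ acts on $V$ with $z=-1$, then the eigenspaces of the $\gamma_i$ form a configuration $U$ with $\hom(M,U)=c\dim U$.
\item[(b)] If $U$ is $d$-bounded and $\hom(M,U)\geq c\dim U>0$, then $\Gamma$ has a representation of dimension $\dim U$ in which $z=-1$.
\end{itemize}
\end{Prop}

\begin{proof}
Using $\gamma_i^p=1$, write $z$ and the relators as non-empty words without inverses. Give $z$ the sign $\sigma=-1$ and each relator the sign $\sigma=1$. Let $q$ be the number of these words and $L$ their total length.

For one of them, say $w=\gamma_{i_1}\cdots\gamma_{i_l}$, let $Z_w$ be the space of tuples $(u_1,\dots,u_l)$ with $u_b\in\widehat U_{i_b}$ and
\[
t_{i_b}(u_b)=t_{i_{b+1}}(a_{i_{b+1}}u_{b+1})\quad\text{for } b<l,\qquad t_{i_1}(a_{i_1}u_1)=\sigma\,t_{i_l}(u_l).
\]
The vector $t_{i_l}(u_l)\in V$ determines $u_l,u_{l-1},\dots,u_1$ in turn, each up to the kernel of some $t_i$. So for balanced $U$ of dimension $n$ we have $\dim Z_w\leq n+l\nu$. For non-degenerate $U$ we have $Z_w\cong\ker(\alpha_{i_1}\cdots\alpha_{i_l}-\sigma)$.

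Take the disjoint union of the systems $Z_w$ and of $4(L+1)$ copies of each system $Y_{ij}$. Put $c=4(L+1)\binom d2+q$. Then (a) is clear.

For (b), we may assume $U$ is balanced by Lemma \ref{balanced}. Proposition \ref{heisenberg} gives
\[
cn\leq\hom(M,U)\leq cn-(L+1)\nu+L\nu=cn-\nu .
\]
Hence $\nu=0$, and $U$ is non-degenerate. Equality then forces $\dim Z_w=n$ for every $w$. So the $\alpha_i$ satisfy all the relations, and $z$ acts by $-1$.
\end{proof}

\subsection{Steinberg groups}
Let $R$ be an associative ring with unit. The group $\St_4(R)$ has generators $e_{ij}(r)$, for $r\in R$ and $1\leq i\neq j\leq4$, and relations
\begin{gather*}
e_{ij}(r)e_{ij}(r')=e_{ij}(r+r'),\qquad [e_{ij}(r),e_{jl}(r')]=e_{il}(rr')\quad(i\neq l),\\
[e_{ij}(r),e_{kl}(r')]=1\quad(j\neq k,\ i\neq l).
\end{gather*}
We use two known results.

\begin{Thm}[Krsti\'c--McCool \cite{KM}]\label{KM}
If $R$ is a finitely presented ring, then $\St_4(R)$ is a finitely presented group.
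\end{Thm}

\begin{Thm}[Slobodskoi; see {\cite[Theorem 2.1]{BW}}]\label{Slo}
There is a finitely presented group $\Pi$ for which no algorithm decides whether a given word has non-trivial image in some finite quotient of $\Pi$.
\end{Thm}

We say that a word $w$ \emph{survives} if it has such an image. Let $g_1,\dots,g_b$ be the generators of $\Pi$. For the rest of the paper we fix $d=2b+8$, a prime $p\geq2^{14}d^{14}$, and $N=dp$.

\begin{Prop}\label{reduction}
From a word $w$ in $\Pi$ one can compute a system over $\Qb$, with configuration $M$, and an integer $c>0$ such that the following hold.
\begin{itemize}
\item[(a)] If $w$ survives, there is a semistable $U\neq0$ of slope $d$ with $\hom(M,U)=c\dim U$. Moreover, $\dim U_s=\dim U/p$ for all $s$.
\item[(b)] If some $d$-bounded $U\neq0$ has $\hom(M,U)\geq c\dim U$, then $w$ survives.
\end{itemize}
\end{Prop}

\begin{proof}
Let $R$ be the free $\Fp$-algebra on the $2b+4$ letters $g_i,\bar g_i,u,v,u',v'$. We read words of $\Pi$ in $R$ by writing $\bar g_i$ for $g_i^{-1}$. Consider the $d$ elements
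\[
e_{12}(1),\quad e_{23}(1),\quad e_{34}(1),\quad e_{41}(1),\quad e_{41}(\xi)\ \ (\xi\text{ a letter})
\]
of $\St_4(R)$. Their commutators give all $e_{ij}(1)$, then all $e_{ij}(\xi)$, then all $e_{ij}(r)$ for monomials $r$. So they generate, and every $e_{ij}(r)$ can be written effectively as a word in them. Their $p$-th powers are trivial, and the commutator of any two of them commutes with both. By Theorem \ref{KM}, we may fix a finite presentation on these generators, and it is admissible. Fix also a word $z$ which maps to $-1\in SL_4(\Fp)\subset GL_4(R)$ when each $e_{ij}(r)$ is sent to the corresponding elementary matrix.

Let $\Sigma\subset R$ consist of the elements $g_i\bar g_i-1$ and $\bar g_ig_i-1$, the elements $\rho-1$ for the relators $\rho$ of $\Pi$, and
\begin{equation}\label{unit}
u(w-1)v+u'(w-1)v'-1 .
\end{equation}
Let $\Gamma$ be the quotient of $\St_4(R)$ by the relations $e_{12}(r)=1$ for $r\in\Sigma$. We apply Proposition \ref{words} to $\Gamma$ and $z$.

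Suppose $w$ is non-trivial in a finite quotient $\overline\Pi$, and put $\overline R=\End_{\Fp}(\Fp[\overline\Pi])$. In the regular representation, $w-1$ has rank at least $|\overline\Pi|/2$. So $1\in\overline R$ is a sum of two non-zero idempotents of rank at most $\rk(w-1)$. Hence we can choose non-zero $u,v,u',v'\in\overline R$ which make \eqref{unit} vanish. This gives a homomorphism $\Gamma\to GL_4(\overline R)$ under which every generator has order $p$ and $z\mapsto-1$.

Let $V$ be the complex representation of the finite group $GL_4(\overline R)$ induced from the sign character of its central subgroup $\{\pm1\}$. Then $z$ acts by $-1$. The restriction of $V$ to a subgroup of order $p$ is a multiple of the regular representation. This proves (a).

In the situation of (b), we get a non-zero representation $\alpha\colon\Gamma\to GL_n(\C)$ with $\alpha(z)=-1$. By the commutator relations, the set
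\[
I=\{r\in R:\alpha(e_{ij}(r))=1\}
\]
does not depend on $(i,j)$ and is a two-sided ideal. It contains $\Sigma$, and it is proper because $\alpha$ is non-trivial. The additive group $R/I$ has exponent $p$ and embeds in $GL_n(\C)$, so it is finite. Thus $\Pi$ maps to the finite group $(R/I)^\times$. The image of $w$ is not $1$, because \eqref{unit} vanishes in the non-zero ring $R/I$.
\end{proof}

\section{The Brill--Noether loci on curves}\label{section.4}

We begin with a lemma that will also be used on surfaces.

\begin{Lem}\label{pairing}
Let $A\subset A'$ be vector bundles of the same rank $r$ on a smooth projective variety, with $\Hom(A,A')=\C$. Let $E$ be a torsion-free sheaf of rank $nr$. Assume that
\[
r\hom(A,E_1)\leq\tfrac32\rk E_1\qquad\text{and}\qquad r\hom(E_2,A')\leq\tfrac32\rk E_2
\]
for all subsheaves $E_1$ and all torsion-free quotients $E_2$ of $E$. Then there are a vector space $V$ and maps $A\otimes V\to E\to A'\otimes V$, whose composite is the inclusion, such that
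\[
\hom(A,E)+\hom(E,A')\leq2n-\tfrac12(n-\dim V).
\]
\end{Lem}

\begin{proof}
Composition is a pairing $\Hom(E,A')\times\Hom(A,E)\to\C$. Choose complements $V^\vee$ and $V$ to its two kernels. They give the required maps.

Let $E_1$ be the sum of the images of the maps $A\to E$ in the kernel. Every map $E\to A'$ vanishes on $E_1$, so $E_1\cap(A\otimes V)=0$. The maps $E\to A'$ in the other kernel factor through $E_2$, the quotient of $E$ by the saturation of $E_1\oplus(A\otimes V)$. Hence
\[
\hom(A,E)+\hom(E,A')\leq2\dim V+\tfrac3{2r}(\rk E_1+\rk E_2)=2\dim V+\tfrac32(n-\dim V).\qedhere
\]
\end{proof}

\subsection{Stable bundles with few homomorphisms}
Let $C$ be a curve of genus $g\geq2$. Let $K\subset\Omega$ be an algebraically closed field of definition of $C$ of finite transcendence degree. We call a stable bundle \emph{generic} if it lies on no proper closed $K$-subvariety of its moduli space. The point of the next lemma is that $\epsilon$ does not depend on any rank.

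\begin{Lem}\label{gap}
There is $\epsilon>0$, and there are arbitrarily large integers $r$, with the following property. Let $A$ be a generic stable bundle of rank $r$ and any degree. Let $B$ be a semistable bundle with $\tau=|\mu(B)-\mu(A)|\leq\epsilon$. Then
\begin{equation}\label{gap.eq}
r\hom(A,B)\leq\Big(1+\frac\tau{2\epsilon}\Big)\rk B\qquad\text{and}\qquad r\hom(B,A)\leq\Big(1+\frac\tau{2\epsilon}\Big)\rk B .
\end{equation}
\end{Lem}

\begin{proof}
The conclusion is invariant under $\operatorname{Aut}(\C/K)$. Generic bundles of given rank and degree are conjugate under this group, and they are dense in the Euclidean topology. So it is enough to prove \eqref{gap.eq} for $A$ in a non-empty Euclidean open subset of the moduli space.

\emph{Step 1: the choice of $A$.} By \cite{NS}, the space of stable bundles of rank $r$ and degree $e$ is homeomorphic to the space of conjugacy classes of irreducible tuples $(\alpha_i,\beta_i)\in U(r)^{2g}$ with $\prod_i[\alpha_i,\beta_i]=\exp(2\pi\sqrt{-1}\,e/r)$.

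The group $SL_3(\mathbb Z)$ is generated by two elements and has property (T). It has irreducible unitary representations of arbitrarily large finite dimension $r$. Let $\alpha_1,\beta_1$ be the images of the two generators in one of them. Every element of $SU(r)$ is a commutator and $g\geq2$, so for every $e$ we can complete $\alpha_1,\beta_1$ to a tuple as above. By property (T) there is $\kappa>0$, independent of $r$ and $e$, such that
\begin{equation}\label{kazhdan}
\max\big(\|\alpha_1T\alpha_1^{-1}-T\|,\ \|\beta_1T\beta_1^{-1}-T\|\big)>\kappa\|T\|
\end{equation}
for all traceless $T\neq0$. Condition \eqref{kazhdan} defines our open set.

Fix a K\"ahler form of volume one on $C$. Let $A$ satisfy \eqref{kazhdan}, and give it its projectively flat metric. By Sunada's theorem \cite{Su}, the lowest eigenvalue of the Laplacian on a unitary local system is bounded below by a constant depending only on $C$, times the square of the Kazhdan constant of the monodromy. Apply this to the traceless part of $\mathcal End(A)$. It follows that the first non-zero eigenvalue on $\mathcal End(A)$ is bounded below independently of $r$ and $e$.

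Let $W$ be a Hermitian vector space and $A\otimes W\to Q$ a quotient bundle of rank $\rho$. Let $P$ be the orthogonal projection onto the complement of the kernel. By the Chern--Weil formula, $\deg Q-\mu(A)\rho$ is a fixed positive multiple of $\int_C\|\nabla P\|^2$. The $L^2$-projection of $P$ to the parallel sections is $1\otimes q$ for some $q\in\End(W)$, and $r\tr q=\rho$. So there is $\epsilon>0$, depending only on $C$, such that
\begin{equation}\label{chern.weil}
\deg Q-\mu(A)\rho\ \geq\ 4\epsilon\int_C\|P-1\otimes q\|^2=4\epsilon\,(\rho-r\tr q^2).
\end{equation}

\emph{Step 2: balancing.} Assume $\Hom(A,B)\neq0$. For a non-zero subspace $W\subset\Hom(A,B)$, let $Q\subset B$ be the image of the evaluation map $\mathrm{ev}\colon A\otimes W\to B$. Put $\rho=\rk Q$, $a=\dim W$ and $\theta=\rho/(ra)$. Choose $W$ so that $\theta$ is minimal.

Consider $\sigma=\wedge^\rho\mathrm{ev}$ as a vector in the $SL(W)$-module $\Hom(\wedge^\rho(A\otimes W),\det Q)$. Take a one-parameter subgroup with weights $w_1\geq\dots\geq w_a$. Let $\rho_j$ be the rank of the subsheaf generated by the first $j$ weight vectors. By minimality, $\rho_j\geq j\rho/a$. The map $\sigma$ is non-zero on the summand of $\wedge^\rho(A\otimes W)$ of weight
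\[
\sum_jw_j(\rho_j-\rho_{j-1})\ \geq\ \frac\rho a\sum_jw_j=0 .
\]
By the Hilbert--Mumford criterion, the orbit of $\sigma$ is bounded away from zero.

For $h\in SL(W)$ put $\sigma_h=\wedge^\rho(\mathrm{ev}\circ(1\otimes h))$. Fix a metric on $Q$. On the unit sphere of a finite-dimensional space of holomorphic sections, the integral of the logarithm of the pointwise norm is bounded below. Hence $\Psi(h)=\int_C\log|\sigma_h|$ is bounded below. So its gradient for a left-invariant metric on $SL(W)$ takes arbitrarily small values.

Let $q_h$ be the operator of Step 1 for the quotient map $\mathrm{ev}\circ(1\otimes h)$. For a traceless Hermitian $\xi$, the derivative of $\Psi(he^{t\xi})$ at $t=0$ is $r\tr(q_h\xi)$. So $q_h$ comes arbitrarily close to $\theta\cdot1$. Then \eqref{chern.weil} and the semistability of $B$ give
\[
\tau\rho\ \geq\ \deg Q-\mu(A)\rho\ \geq\ 4\epsilon\rho(1-\theta).
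\]
By the minimality of $\theta$,
\[
r\hom(A,B)\leq\frac{\rk B}\theta\leq\frac{\rk B}{1-\tau/4\epsilon}\leq\Big(1+\frac\tau{2\epsilon}\Big)\rk B .
\]
The same argument for $A^\vee$ gives the second inequality.
\end{proof}

\subsection{From configurations to bundles}
Fix $r\geq N/\epsilon$ as in Lemma \ref{gap}, and distinct points $x_1,\dots,x_N\in C(K)$. Consider the pairs $A\subset A'$ of bundles of rank $r$ with
\[
\deg A=0,\qquad A'/A\cong\bigoplus_s\cO_{x_s}.
\]
They form a $(\mathbb P^{r-1})^N$-bundle over the irreducible stack of bundles of degree $0$, and also over that of degree $N$. So we can fix such a pair, defined over $\Omega$, with both $A$ and $A'$ generic and stable. Since $\mu(A')=N/r\leq\epsilon$, Lemma \ref{gap} gives $\Hom(A,A')=\C$.

For a configuration $U$, let $G_U\subset A'\otimes V$ be the preimage of $\bigoplus_s\cO_{x_s}\otimes U_s$. Every sheaf between $A\otimes V$ and $A'\otimes V$ has this form. A map $G_M\to G_U$ is determined by its restriction $A\otimes M_0\to A'\otimes V$. Hence
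\begin{equation}\label{faithful}
\Hom(G_M,G_U)=\Hom(M,U).
\end{equation}
If $U$ has slope $d$, then $G_U$ has slope $d/r$.

\begin{Lem}\label{stable}
If $U$ is semistable of slope $d$, then $G_U$ is semistable.
\end{Lem}

\begin{proof}
Suppose $T\subset G_U$ is semistable with $\mu(T)>d/r$. Let $W\subset V$ be the smallest subspace with $T\subset A'\otimes W$. Put $B=T\cap(A\otimes W)$ and $\delta=-\deg B$. All Harder--Narasimhan slopes of $B$ are at most $0$. The sheaf $T/B$ has length at most $\sum_s\dim(U_s\cap W)$, so
\begin{equation}\label{degree.T}
\deg T\leq-\delta+d\dim W .
\end{equation}

Let $B'\subset B$ be the part of the Harder--Narasimhan filtration with slopes at least $-\epsilon$. Then $\rk(B/B')\leq\delta/\epsilon$. Let $W'$ be the smallest subspace with $B'\subset A\otimes W'$. Its dual embeds in $\Hom(B',A)$. Applying \eqref{gap.eq} to the factors of $B'$ gives
\[
r\dim W'\leq\rk B'+\delta/2\epsilon .
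\]

Let $T''$ be the image of $T$ in $A'\otimes(W/W')$. It has rank at most $\rk(B/B')$, and its slopes lie between $0$ and $\mu(A')$. The dual of $W/W'$ embeds in $\Hom(T'',A')$. So \eqref{gap.eq} for $A'$ gives $r\dim(W/W')\leq\frac32\rk(B/B')$.

Adding the two bounds, we find $r\dim W\leq\rk T+\delta/\epsilon$. As $d/r\leq\epsilon$, inequality \eqref{degree.T} now gives $\deg T\leq(d/r)\rk T$, a contradiction.
\end{proof}

\begin{Prop}\label{curves}
Let $v$ be the class of rank $r$ and degree $d$. From a configuration $M$ over $\Qb$ and an integer $c>0$, one can compute a torsion-free sheaf $F$ and an integer $k$ such that the following hold.
\begin{itemize}
\item[(a)] If there is a semistable $U$ of slope $d$ and dimension $n$ with $\hom(M,U)\geq cn$, then $\mathcal{BN}(F,nv,nk)\neq\emptyset$.
\item[(b)] If $\mathcal{BN}(F,nv,nk)\neq\emptyset$, then there is a $d$-bounded $U$ with $0<\dim U\leq n$ and $\hom(M,U)\geq c\dim U$.
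\end{itemize}
\end{Prop}

\begin{proof}
Put $m=\dim M_0$, $b=m(2Nr+3)+1$ and $\chi=\chi(A'\otimes K_C^{-1},v)$. Define
\[
F=\big(A\oplus(A'\otimes K_C^{-1})\big)^{\oplus b}\oplus G_M,\qquad k=b(2+\chi)+c .
\]
For a bundle $E$ of class $nv$, Serre duality gives
\begin{equation}\label{serre}
\hom(F,E)=b\big(\hom(A,E)+\hom(E,A')+n\chi\big)+\hom(G_M,E).
\end{equation}
For $E=G_U$ we have $\hom(A,E)=\hom(E,A')=n$. So (a) follows from \eqref{faithful} and Lemma \ref{stable}.

Now let $E$ be any semistable bundle of class $nv$. Applying \eqref{gap.eq} to Harder--Narasimhan factors, we see that $E$ satisfies the hypotheses of Lemma \ref{pairing}. Let $A\otimes V\to E\to A'\otimes V$ be the maps it provides, and put $\Delta=n-\dim V$.

The saturation of $A\otimes V$ in $E$ embeds in $A'\otimes V$, so it equals $G_U$ for some $U$. This $U$ is $d$-bounded because $E$ is semistable. The image of $E$ in $A'\otimes V$ is $G_{U'}$, where $U'_s\supset U_s$. The sheaf $G_{U'}/G_U$ is a quotient of the bundle $E/G_U$ of rank $r\Delta$. Hence $\dim(U'_s/U_s)\leq r\Delta$, and
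\[
\hom(M,U')\leq\hom(M,U)+mNr\Delta .
\]
The kernel $E''$ of $E\to G_{U'}$ has rank $r\Delta$, so
\[
\hom(G_M,E'')\leq m\hom(A,E'')\leq\tfrac32m\Delta .
\]
Substituting these bounds and Lemma \ref{pairing} into \eqref{serre}, we obtain
\[
\hom(F,E)-nk\ \leq\ \hom(M,U)-cn-\Delta/2 .
\]
If the left side is non-negative, then $\hom(M,U)\geq cn>0$. This proves (b).
\end{proof}

\section{The Brill--Noether loci in higher dimensions}\label{section.5}

\subsection{Twisted loci on an arbitrary variety}
In dimension at least two, the roles of $A$ and $A'$ can be played by an ideal sheaf of points and the structure sheaf.

\begin{Prop}\label{higher}
Let $\dim X\geq2$, and let $v$ be the class of the ideal sheaf of $N-d$ points. Then the statement of Proposition \ref{curves} holds on $X$.
\end{Prop}

\begin{proof}
Fix distinct points $x_1,\dots,x_N\in X(\Omega)$, with ideal sheaf $I$. Let $G_U\subset\cO_X\otimes V$ be the preimage of $\bigoplus_s\cO_{x_s}\otimes U_s$. Since $\Hom(I,\cO_X)=\C$, formula \eqref{faithful} still holds. Put $m=\dim M_0$ and
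\[
F=I^{\oplus m}\oplus G_M,\qquad k=m+c .
\]

Every subsheaf of $\cO_X\otimes V$ has degree at most zero, and the saturated ones of degree zero are the sheaves $\cO_X\otimes T$. The sheaf $G_U\cap(\cO_X\otimes T)$ has colength $N\dim T-\sum_s\dim(U_s\cap T)$ in $\cO_X\otimes T$. So $U$ is $d$-bounded if and only if no subsheaf of $G_U$ has larger reduced Hilbert polynomial than $v$. This gives (a), with $E=G_U$.

Let $B$ be a torsion-free $\mu_H$-semistable sheaf of degree zero. We have $\Hom(I,B)\subset H^0(B^{\vee\vee})$. The kernel of the evaluation map $\cO_X\otimes H^0(B^{\vee\vee})\to B^{\vee\vee}$ is saturated of degree at least zero. It therefore has the form $\cO_X\otimes T$, and so it vanishes. Thus $I\otimes\Hom(I,B)\to B$ is injective.

Now let $E$ be semistable of class $nv$, and put $V=\Hom(I,E)$. The saturation of $I\otimes V$ in $E$ has degree zero, so it agrees with $I\otimes V$ in codimension one. It therefore lies in $\cO_X\otimes V$, and equals $G_U$ for a $d$-bounded $U$. The quotient $B=E/G_U$ is torsion-free and $\mu_H$-semistable of degree zero. Hence
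\[
\hom(G_M,B)\leq m\hom(I,B)\leq m(n-\dim V).
\]
It follows that $\hom(F,E)\leq mn+\hom(M,U)$, which proves (b).
\end{proof}

\subsection{Bundles on rational surfaces}
Let $S$ be the blow-up of $\mathbb P^2$ at $t$ distinct points, which include $x_1,\dots,x_N$. Write $\ell$ for the class of a line, $E_s$ for the exceptional curve over $x_s$, and $\mathsf D$ for the sum of all $t$ exceptional curves. Put
\[
\eta=\frac1{4t},\qquad H=\ell-\eta\,\mathsf D,\qquad A=\cO_S\Big(-\sum_{s=1}^NE_s\Big).
\]
The class $\ell-\mathsf D/t$ is an average of nef classes. So $H$ and $2H-\ell$ are ample. We have $K_S\cdot H<-2$ and $\eta N\leq1/4$. All degrees and slopes are taken with respect to $H$.

For a configuration $U$, let $G_U\subset\cO_S\otimes V$ now be the preimage of $\bigoplus_s\cO_{E_s}\otimes U_s$. It is a vector bundle. Let $v_0$ be its Chern character when $\dim V=p$ and all the $U_s$ are lines. The slope of $v_0$ is $-\eta(N-d)$.

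\begin{Lem}\label{surface.stable}
The torsion-free $\mu_H$-semistable sheaves with Chern character $nv_0$ are exactly the bundles $G_U$, where $U$ is semistable, $\dim U=np$ and $\dim U_s=n$ for all $s$.
\end{Lem}

\begin{proof}
Let $B$ be a globally generated torsion-free sheaf all of whose slopes are less than $1$. Then $H^0(B(-\ell))=0$, so the sections of $B$ inject into those of its restriction to a general line. Also $c_1(B)$ is effective or zero, and $2H-\ell$ is ample. Hence
\begin{equation}\label{sections}
h^0(B)\leq\rk B+c_1(B)\cdot\ell\leq\rk B+2\deg B .
\end{equation}
In particular, any torsion-free sheaf with slopes at most $1/4$ has $h^0\leq\frac32\rk$.

Let $E$ be semistable with $\ch(E)=nv_0$. By the last remark, Lemma \ref{pairing} applies to $E$ and the pair $A\subset\cO_S$. Since $\chi(\cO_{E_s}(-1))=0$, Riemann--Roch gives $\chi(A,E)=\chi(E,\cO_S)=\rk E$. Both $\Ext^2$ groups vanish, by Serre duality and $K_S\cdot H<-2$. Hence
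\[
\hom(A,E)+\hom(E,\cO_S)\geq2\rk E .
\]
By Lemma \ref{pairing}, we have $A\otimes V\subset E\subset\cO_S\otimes V$ with $\dim V=\rk E$.

The cokernel of the second inclusion is a sum of quotients $Q_s$ of $\cO_{E_s}\otimes V$. Each satisfies $\chi(Q_s)\geq\rk Q_s$, with equality only if $Q_s$ is a trivial bundle. The Chern character of $E$ forces equality and determines the ranks. So $E=G_U$ with $\dim U_s=n$. The subsheaves $G_U\cap(\cO_S\otimes T)$ show that $U$ is semistable.

Conversely, let $U$ be semistable, and suppose $T\subset G_U$ is semistable of slope greater than $-\eta(N-d)$. Let $W$ be the smallest subspace with $T\subset\cO_S\otimes W$. Let $B\subset T^\vee$ be the image of $\cO_S\otimes W^\vee$. By \eqref{sections},
\[
\dim W\leq\rk T+2\deg B .
\]
The saturation of $T$ in $\cO_S\otimes W$ is $B^\vee$. At the generic point of $E_s$, the sheaf $B^\vee/T$ has length at least $\rk T-\dim(U_s\cap W)$. Therefore
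\[
\deg T\leq-\deg B-\eta(N\rk T-d\dim W)\leq-\eta(N-d)\rk T-(1-2\eta d)\deg B .
\]
Since $\deg B\geq0$ and $2\eta d<1$, this is a contradiction.
\end{proof}

It remains to express the solutions of a system as sections.

\begin{Lem}\label{lines}
From a system over $\Qb$ with configuration $M$, one can compute a surface $S$ as above, a line bundle $L$ on $S$ and an integer $h$ such that, for all $U$,
\[
h^0(G_U\otimes L)=h\dim U+\hom(M,U).
\]
\end{Lem}

\begin{proof}
Write the system as in \eqref{system}. We may assume that no equation is trivial. After adding unknowns which are required to be zero, we may also assume that the number $n_s$ of indices $j$ with $s(j)=s$ is positive for every $s$.

Choose general points $x_s\in\mathbb P^2$. For each unknown, choose a general line $D_j$ through $x_{s(j)}$. For each equation, choose a general line $D'_i$. Away from the $x_s$, the union $D$ of these lines has only nodes. Call the node $D_j\cap D'_i$ \emph{active} if $c_{ij}\neq0$, and call every other node away from the $x_s$ \emph{inactive}. Let $a_i$ be the number of active nodes on $D'_i$.

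Fix a large integer $e$. Blow up the $x_s$, the inactive nodes and some smooth points of $D$. Put
\[
L=e\ell-\sum_s(n_s-1)E_s-(\text{all other exceptional curves}).
\]
We choose the number of smooth points on each line so that $L$ has degree $0$ on the strict transform of $D_j$, and degree $a_i-2$ on that of $D'_i$.

First choose the points on the lines $D_j$, and trivialise $L$ on their strict transforms. This trivialises $L$ at every active node. The values at the active nodes of the sections of $L$ on the strict transform of $D'_i$ are cut out by one linear relation. Let $f_i$ be the polynomial on $D'_i$ whose roots are the smooth points to be blown up. Up to non-zero factors that are already fixed, the coefficients of the relation are the reciprocals of the values of $f_i$ at the active nodes. As $\deg f_i$ is large, we can prescribe these values. By Bertini's theorem, we can also keep the roots simple and away from the nodes. We choose $f_i$ so that the relation is $\sum_jc_{ij}u_j=0$. Each genericity condition above can be tested, so the whole construction is effective.

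Let $\widetilde D$ be the strict transform of $D$. By construction, $H^0(\widetilde D,L)\otimes V$ is the space of tuples of vectors $u_j\in V$ that satisfy the equations. Moreover,
\[
L-\widetilde D=(e-\deg D)\ell+\sum_sE_s+(\text{the exceptional curves over the inactive nodes}),
\]
so $H^1(L-\widetilde D)=0$. Hence $H^0(L)\to H^0(\widetilde D,L)$ is surjective. Its kernel has dimension $h=\binom{e-\deg D+2}2$.

Finally, $L$ has degree $n_s-1$ on $E_s$, and $\widetilde D$ meets $E_s$ in $n_s$ distinct points. So a section of $L\otimes V$ takes values in $U_s$ along $E_s$ if and only if $u_j\in U_s$ for all $j$ with $s(j)=s$.
\end{proof}

\section{The final results}\label{section.6}

In the following proofs, $w$ is a word in $\Pi$, and $M$ and $c$ are given by Proposition \ref{reduction}.

\begin{proof}[Proof of Theorem \ref{main.3}]
By Proposition \ref{reduction}, a configuration $U$ as in the statement exists if and only if $w$ survives. This is undecidable by Theorem \ref{Slo}.
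\end{proof}

\begin{proof}[Proof of Theorem \ref{main.1}]
Suppose $X$ is not a curve of genus at most one. Proposition \ref{curves} or Proposition \ref{higher} gives a fixed class $v$, and computes a pair $(F,k)$ from $(M,c)$. By Proposition \ref{reduction}, the triple $(F,v,k)$ is realisable if and only if $w$ survives. So the problem is undecidable.

Now let $X$ be a curve of genus at most one. The function $\hom(F,-)$ is subadditive along Jordan--H\"older filtrations. So $(F,v,k)$ is realisable if and only if some stable bundle $E$ of slope $\mu(v)$ satisfies
\[
\hom(F,E)/\rk E\geq k/\rk v .
\]
On $\mathbb P^1$ there is at most one stable bundle of each slope. On an elliptic curve, Atiyah \cite{At} constructs one stable bundle $E_0$ of each rational slope, and shows that all others are twists $E_0\otimes\lambda$ with $\lambda\in\operatorname{Pic}^0(X)$. The maximum of $\hom(F,E_0\otimes\lambda)$ is then found from the minors of a map of vector bundles on $\operatorname{Pic}^0(X)$. This is a finite computation.
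\end{proof}

\begin{proof}[Proof of Theorem \ref{main.2}]
Take $S$, $L$ and $h$ from Lemma \ref{lines}. Put $v=v_0\cdot\ch(L)$ and $k=p(h+c)$. By Lemma \ref{surface.stable}, the semistable bundles with Chern character $nv$ are the $G_U\otimes L$, where $U$ is semistable of dimension $np$ and all $\dim U_s=n$. Such a bundle has at least $nk$ sections if and only if $\hom(M,U)\geq c\dim U$. By Proposition \ref{reduction}, this happens for some $n$ and $U$ if and only if $w$ survives.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor.bound}]
In each of the constructions above, a sheaf of class $nv$ in the Brill--Noether locus gives a non-zero $d$-bounded configuration $U$ with $\dim U\leq np$ and $\hom(M,U)\geq c\dim U$. In bounded dimension, the existence of such a $U$ is a first-order statement over $\Qb$, so it is decidable. A computable bound for $n$ would therefore decide whether $w$ survives, contrary to Theorem \ref{Slo}.
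\end{proof}

\begin{thebibliography}{BGN}

\bibitem[At]{At} M. F. Atiyah, \emph{Vector bundles over an elliptic curve}, Proc. London Math. Soc. (3) 7 (1957).

\bibitem[BGN]{BGN} L. Brambila-Paz, I. Grzegorczyk and P. E. Newstead, \emph{Geography of Brill--Noether loci for small slopes}, J. Algebraic Geom. 6 (1997).

\bibitem[BLY]{BLY} J.-P. Bourguignon, P. Li and S.-T. Yau, \emph{Upper bound for the first eigenvalue of algebraic submanifolds}, Comment. Math. Helv. 69 (1994).

\bibitem[BW]{BW} M. R. Bridson and H. Wilton, \emph{The triviality problem for profinite completions}, Invent. Math. 202 (2015).

\bibitem[CHN]{CHN} I. Coskun, J. Huizenga and H. Nuer, \emph{The Brill--Noether theory of the moduli spaces of sheaves on surfaces}, preprint (2023).

\bibitem[DJ]{DJ} J. Dymara and T. Januszkiewicz, \emph{Cohomology of buildings and their automorphism groups}, Invent. Math. 150 (2002).

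\bibitem[EJ]{EJ} M. Ershov and A. Jaikin-Zapirain, \emph{Property (T) for noncommutative universal lattices}, Invent. Math. 179 (2010).

\bibitem[Fe]{Fe} S. Feyzbakhsh, \emph{Mukai's program (reconstructing a K3 surface from a curve) via wall-crossing}, J. Reine Angew. Math. 765 (2020).

\bibitem[FL]{FL} S. Feyzbakhsh and C. Li, \emph{Higher rank Clifford indices of curves on a K3 surface}, Selecta Math. 27 (2021).

\bibitem[FN]{FN} S. Feyzbakhsh and A. Novik, \emph{Derived category of coherent systems on curves and stability conditions}, arXiv:2511.01601.

\bibitem[HHN]{HHN} G. H. Hitching, M. Hoff and P. E. Newstead, \emph{Nonemptiness and smoothness of twisted Brill--Noether loci}, Ann. Mat. Pura Appl. 200 (2021).

\bibitem[Kl]{Kl} A. Klyachko, \emph{Stable bundles, representation theory and Hermitian operators}, Selecta Math. 4 (1998).

\bibitem[KM]{KM} S. Krsti\'c and J. McCool, \emph{Presenting $GL_n(k\langle T\rangle)$}, J. Pure Appl. Algebra 141 (1999).

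\bibitem[KY]{KY} L. K\"uhne and G. Yashfe, \emph{Representability of matroids by $c$-arrangements is undecidable}, arXiv:1912.06123.

\bibitem[Mu]{Mu} S. Mukai, \emph{Non-abelian Brill--Noether theory and Fano 3-folds}, Sugaku Expositions 14 (2001).

\bibitem[Ne]{Ne} P. E. Newstead, \emph{Higher rank Brill--Noether theory and coherent systems: open questions}, arXiv:2108.08169.

\bibitem[NS]{NS} M. S. Narasimhan and C. S. Seshadri, \emph{Stable and unitary vector bundles on a compact Riemann surface}, Ann. of Math. 82 (1965).

\bibitem[Slf]{Slf} W. Slofstra, \emph{The set of quantum correlations is not closed}, Forum Math. Pi 7 (2019).

\bibitem[Su]{Su} T. Sunada, \emph{Unitary representations of fundamental groups and the spectrum of twisted Laplacians}, Topology 28 (1989).

\end{thebibliography}

\end{document}
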